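\documentclass[12pt,a4paper]{article}

\usepackage{latexsym,amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dimo}{\noindent \emph{Proof. }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ha}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}

\title{\bf PL 4-manifolds of low gem-complexity \\ without catalogues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Casali and Cristofori classified the closed PL 4-manifolds of gem-complexity at most 8, and showed that those of gem-complexity 9 are simply-connected, by generating more than 47 million crystallizations by computer. We give a short proof of their theorem which needs neither a computer nor a list of crystallizations. It rests on the fifteen Heegaard splittings of $\Sp^3$ found in the vertex links of a contracted triangulation, and on an elementary property of genus two diagrams with at most 18 crossings.
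\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Every closed connected PL 4-manifold $M$ can be assembled from 4-simplices which all have the same five vertices. {\it Crystallization theory} studies these triangulations through their dual edge-coloured graphs. If $2p$ is the least possible number of 4-simplices, then $k(M)=p-1$ is called the {\it gem-complexity} of $M$.

The following is the main theorem of Casali and Cristofori \cite[Theorem~1]{CC}. Here $\cong$ denotes PL-homeomorphism, and {\it handle-free} means that no $\Sp^3$-bundle over $\Sp^1$ is a connected summand.

\begin{theorem}\label{Thm:1}
The handle-free closed connected PL 4-manifolds with $k\le 8$ are exactly:
\begin{itemize}
\item $\Sp^4$, with $k=0$;
\item $\CP$, with $k=3$;
\item $\Sp^2\times\Sp^2$, $\CP\#\CP$ and $\CP\#(-\CP)$, with $k=6$;
\item $\RP^4$, with $k=7$.
\end{itemize}
Thus $k$ omits the values $1,2,4,5,8$ on handle-free manifolds. Among all closed connected PL 4-manifolds, handle-free or not:
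\begin{itemize}
\item none with $k\le 8$ is exotic;
\item those with $k=9$ are simply-connected and have $\beta_2\le 3$.
\end{itemize}
\end{theorem}

The proof in \cite{CC} consists of two computations. The first generates all rigid dipole-free crystallizations with at most 20 vertices, of which there are more than 47 million. The second sorts the roughly fifty thousand with at most 18 vertices into PL-homeomorphism classes, by searching for sequences of moves between them. Later work quotes the outcome (see \cite[Proposition~7]{BC}), and we know of no other proof.

The present paper removes both computations, and with them all use of dipoles, rigidity and moves. Each partition of the five vertices into two pairs and a singleton gives a Heegaard splitting of the link of the singleton. In the range of Theorem~\ref{Thm:1}, counting edges shows that one of these splittings has very small genus. For Euler characteristic $\chi\le 3$ the genus is at most one, and the manifold is recognized in Section~\ref{sec:handles}. For $\chi=4$, which accounts for almost all the crystallizations classified in \cite{CC}, the genus is two. In Section~\ref{sec:trisections} an argument on a $3\times 3$ intersection matrix then produces a trisection of genus two. Section~\ref{sec:results} collects the results. Besides basic PL topology and some classical examples of crystallizations, we use four general theorems on knots and 4-manifolds. They are stated in Proposition~\ref{Thm:tools}, and none of them concerns triangulations.

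Several ingredients come from earlier work. Decompositions along subcomplexes spanned by vertices, and the handle structures they induce, are a standard tool in the classification by regular genus (\cite{CM}, \cite{CC-genus}). In \cite{CCG} they are used to show that no exotic $\Sp^4$ or $\CP$ has a {\it simple} crystallization in the sense of \cite{BS}. The edge count (\ref{eq:p}) is in \cite{CC} and \cite{BC}, and the lower bound (\ref{eq:lower}) is due to Basak and Casali \cite{BC}. The idea of obtaining trisections from a partition of the vertices is due to Bell, Hass, Rubinstein and Tillmann \cite{BHRT}, and was applied to crystallizations in \cite{ST} and \cite{CC-tris}. In those papers one condition is left to be checked on each triangulation: a certain 3-manifold must be a handlebody. Our main new step is to prove that, for $\chi=4$ and at most 18 simplices, some partition always satisfies it.

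\section{Basic notions on crystallizations and 4-manifolds}\label{sec:basic}

Throughout, $M$ is a closed connected PL 4-manifold and $\chi=\chi(M)$. The symbol $\Ha$ stands for either of the two $\Sp^3$-bundles over $\Sp^1$, and $\#_h\Ha$ for the connected sum of $h$ copies of it, with $\#_0\Ha=\Sp^4$. A {\it 1-handlebody of genus $h$} is a 4-ball with $h$ 1-handles attached, orientably or not; its double is $\#_h\Ha$.

Since PL=DIFF in dimensions up to four, we may state the following known results in the PL category.

\begin{proposition}\label{Thm:tools} \ \par
\begin{itemize}
\item[(a)] {\rm (Laudenbach--Po\'enaru \cite{LP}; see \cite{MN} for the non-orientable case)} Each self-homeomorphism of the boundary of a 1-handlebody extends over it. So the result of closing a 4-manifold with a 1-handlebody does not depend on the gluing. In particular, two 1-handlebodies glued along their boundaries give some $\#_h\Ha$.
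\item[(b)] {\rm (Gabai \cite{Ga})} If $X$ is a 4-ball with one 2-handle attached and $\partial X\cong\Sp^1\times\Sp^2$, then the attaching circle is a $0$-framed unknot.
\item[(c)] {\rm (Gordon--Luecke \cite{GL})} If instead $\partial X\cong\Sp^3$, then the attaching circle is a $(\pm1)$-framed unknot.
\item[(d)] {\rm (Meier--Zupan \cite{MZ})} Let $M$ be orientable and the union of three 4-balls whose pairwise intersections are genus two handlebodies, each bounded by the triple intersection. Then $M$ is $\Sp^2\times\Sp^2$, $\CP\#\CP$ or $\CP\#(-\CP)$.
\end{itemize}
\end{proposition}

We work with triangulations rather than with their dual graphs; see \cite{FGG} for the dictionary.

\begin{definition}
A {\em contracted triangulation} $K$ of $M$ is a decomposition of $M$ into $2p$ 4-simplices with vertices labelled by $\Delta_4=\{0,1,2,3,4\}$, glued along pairs of 3-faces by label-preserving maps, so that $K$ has exactly one vertex with each label. Its dual graph is a {\em crystallization} of $M$ of order $2p$.
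\end{definition}

Fix such a $K$ and name its vertices by their labels. Let $1+t_{ab}$ be the number of edges joining $a$ and $b$, and let $T$ be the sum of the ten non-negative integers $t_{ab}$.

Let $B_i$ be the 4-ball dual to the vertex $i$, that is, its star in the barycentric subdivision. For $I\subset\Delta_4$, let $K_I$ be the subcomplex of all simplices with vertices in $I$, and set
$$B_I=\bigcap_{i\in I}B_i,\qquad N_I=\bigcup_{i\in I}B_i .$$
We use the standard properties of dual cells and derived neighbourhoods (see \cite{RS}):
\begin{itemize}
\item $B_I$ is a disjoint union of balls of dimension $5-\#I$, dual to the simplices with vertex set $I$;
\item $N_I$ is a regular neighbourhood of $K_I$;
\item for $e\notin I$, the set $B_e\cap N_I$ is a regular neighbourhood, in the 3-sphere $\partial B_e$, of the link $K_{I\cup\{e\}}\cap\partial B_e$ of $e$ in $K_{I\cup\{e\}}$.
\end{itemize}
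In particular, $N_{ab}$ is a 1-handlebody of genus $t_{ab}$. By a {\it partition} we mean one of the fifteen ways of dividing $\Delta_4$ into two pairs and a singleton, written $ab|cd|e$. It gives a decomposition $M=N_{ab}\cup N_{cd}\cup B_e$.

\begin{proposition}\label{Thm:counts}
For each partition $ab|cd|e$, the sets $B_e\cap N_{ab}$ and $B_e\cap N_{cd}$ form a Heegaard splitting of $\partial B_e$ of genus
\begin{equation}\label{eq:rho}
\rho=\chi-2+t_{ab}+t_{cd}.
\end{equation}
The inclusion of $K_{abe}$ in $M$ induces an isomorphism on $\pi_1$, and $rk(\pi_1(M))\le t_{ab}$. Finally,
\begin{equation}\label{eq:p}
p=3\chi-5+T .
\end{equation}
\end{proposition}

\dimo
The two sets are complementary regular neighbourhoods of graphs in $\Sp^3$. A graph does not separate $\Sp^3$, so both are connected and they form a Heegaard splitting. If $\rho$ is its genus, then $\chi(N_{abe})=(1-t_{ab})+1-(1-\rho)$. Adding $\chi(N_{cd})=1-t_{cd}$ gives (\ref{eq:rho}).

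Since $B_e\cap N_{ab}$ is connected, $\pi_1(N_{ab})$ maps onto $\pi_1(N_{abe})$. The latter equals $\pi_1(M)$ by general position, because $N_{abe}$ is the exterior of the graph $K_{cd}$.

Let $f_1=10+T$ and $f_2$ be the numbers of edges and triangles of $K$. There are $5p$ tetrahedra, so $\chi=5-f_1+f_2-3p$. The links of the edges are 2-spheres, and adding their Euler characteristics gives $2f_1=3f_2-30p+20p$. Eliminating $f_2$ yields (\ref{eq:p}).
\qed

\begin{proposition}\label{Thm:values}
The gem-complexity takes the following values:
$$\begin{array}{|c||c|c|c|}
\hline
M & \chi & rk(\pi_1) & k \\ \hline\hline
\#_h\Ha\ \ (h\ge 0) & 2-2h & h & 4h\\ \hline
\CP & 3 & 0 & 3\\ \hline
\Sp^2\times\Sp^2,\ \ \CP\#\CP,\ \ \CP\#(-\CP) & 4 & 0 & 6\\ \hline
\RP^4,\ \ \CP\#\Ha & 1 & 1 & 7\\ \hline
\end{array}$$
\end{proposition}

\dimo
Proposition~\ref{Thm:counts} gives
\begin{equation}\label{eq:lower}
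k(M)\ge 3\chi-6+10\, rk(\pi_1(M)),
\end{equation}
which is the required lower bound in each row. For the upper bounds, $\Sp^4$ is the double of a simplex, and the antipodal quotient of the boundary of the 5-dimensional cross-polytope is a contracted triangulation of $\RP^4$ with 16 simplices. There are classical crystallizations of $\CP$, of both bundles $\Ha$, and of $\Sp^2\times\Sp^2$, of orders $8$, $10$ and $14$ respectively (\cite{G}, \cite{GV}, \cite{FG}; see also \cite{BS}). The other cases follow because $k$ is subadditive: the graph connected sum of crystallizations of orders $2p_1$ and $2p_2$ has order $2(p_1+p_2-1)$, and realizes either choice of orientations (\cite{FGG}).
\qed

\begin{remark}\label{rem:relabel}
{\rm Any two pairs of labels can be sent to $02,03$ or to $02,13$ by a permutation of $\Delta_4$. So, if all but at most two of the $t_{ab}$ equal $m$, we may relabel so that
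$$t_{01}=t_{23}=t_{04}=t_{14}=t_{24}=t_{34}=m.$$}
\end{remark}

\section{PL classification via splittings of genus at most one}\label{sec:handles}

We begin with the cases which are settled by averaging over the fifteen partitions.

\begin{proposition}\label{Thm:average} \ \par
\begin{itemize}
\item[(a)] If $\chi\le 0$ and $p\le 10$, then $M\cong\#_h\Ha$ for some $h\ge 1$.
\item[(b)] If $\chi=2$ and $p\le 10$, then $M\cong\Sp^4$.
\item[(c)] If $\chi=3$ and $p\le 9$, then $M\cong\CP$.
\end{itemize}
\end{proposition}

\dimo
Each pair occurs in three partitions. By (\ref{eq:rho}) and (\ref{eq:p}), the mean of the fifteen genera is therefore
$$\bar\rho=\chi-2+\frac T5=\frac{p+2\chi-5}{5}.$$
If all the genera are equal, comparing $ab|de|c$ with $ac|de|b$ gives $t_{ab}=t_{ac}$ for all distinct $a,b,c$. Then all the $t_{ab}$ are equal and $10$ divides $T$.

In case (a) we have $\bar\rho\le 1$, with equality only if $T=15$; so some partition has $\rho=0$. In cases (b) and (c) we have $\bar\rho\le 2$, with equality only if $T=5$; so some partition has $\rho\le 1$. Let $ab|cd|e$ be such a partition, with $t_{ab}\le t_{cd}$.

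If $\rho=0$, then $B_e$ meets $N_{ab}$ in a 3-ball, so $N_{abe}\cong N_{ab}$. By Proposition~\ref{Thm:tools}(a), $M\cong\#_h\Ha$, where $\chi=2-2h$.

If $\rho=1$, then $B_e$ meets $N_{ab}$ in an unknotted solid torus of $\partial B_e$, so $B_e$ is a 2-handle attached to $N_{ab}$. By (\ref{eq:rho}), $t_{ab}=0$ and $t_{cd}=3-\chi$. Thus $N_{abe}$ is a 4-ball with one 2-handle, and its boundary is $\partial N_{cd}$. For $\chi=2$ this boundary is $\Sp^1\times\Sp^2$, and Proposition~\ref{Thm:tools}(b),(a) gives $N_{abe}\cong\Sp^2\times\D^2$ and $M\cong\Sp^4$. For $\chi=3$ it is $\Sp^3$, and Proposition~\ref{Thm:tools}(c) gives $M\cong\CP$.
\qed

For $\chi=1$ we use three splittings of genus one at the same time.

\begin{proposition}\label{Thm:chi1}
If $\chi=1$ and $p\le 10$, then $M\cong\CP\#\Ha$ or $M\cong\RP^4$.
\end{proposition}

\dimo
Since $\chi<2$, Poincar\'e duality gives $H_1(M;\Z_2)\ne0$. Hence $t_{ab}\ge1$ for every pair. As $T=p+2\le12$, Remark~\ref{rem:relabel} applies with $m=1$. Then $\partial N_{014}=\partial N_{23}$ has fundamental group $\Z$, and the partitions $01|23|4$, $04|23|1$ and $14|23|0$ all have $\rho=1$.

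Put $L=K_{014}$. The link in $L$ of each vertex $i$ is a spine of an unknotted solid torus in $\partial B_i$. So it is a connected graph containing exactly one circle, and this circle is unknotted. The link has four vertices, hence four edges. Therefore $L$ has three vertices, six edges and four triangles.

From $\chi(L)=1$ and $H_1(L;\Z_2)=H_1(M;\Z_2)\ne0$ we obtain a non-zero 2-cycle $F$ of $L$ with $\Z_2$ coefficients. At each vertex, the link of $F$ is a non-zero 1-cycle, so it is the circle just described. It follows that $F$ is the only non-zero 2-cycle of $L$, and that it is a closed connected surface. It is also locally flat in $M$, since local flatness can fail only at vertices. If $F$ has $f\le4$ triangles, then $\chi(F)=3-f/2$. There are two cases.

\smallskip
{\it Case $f=2$: $F$ is a sphere.} Each pair of vertices of $L$ is joined by one edge in $F$ and one edge outside $F$. By uniqueness of $F$, the two remaining triangles have non-empty and different sets of edges outside $F$. So one of them has a free edge, and once it is collapsed, so does the other. Hence $L$ collapses to the union of $F$ and one edge, and $N_{014}$ is a disc bundle $E$ over $\Sp^2$ with a 1-handle attached.

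Now $\pi_1(\partial E)*\Z=\pi_1(\partial N_{014})=\Z$. So $E$ has Euler number $\pm1$, that is, it is a punctured $\CP$. Replacing $E$ by a 4-ball turns $M$ into a union of two 1-handlebodies of genus one. By Proposition~\ref{Thm:tools}(a), $M\cong\CP\#\Ha$.

\smallskip
{\it Case $f=4$: $F=L$ is a projective plane.} Then $N_{014}$ is a disc bundle over $\RP^2$ and $\pi_1(M)=\Z_2$. An orientable $M$ with finite fundamental group has $\chi\ge2$, so $M$ is non-orientable. The generator of $\pi_1$ thus reverses the orientation of both $M$ and $F$, and preserves that of the fibre.

Oriented disc bundles over $\RP^2$ are classified by $H^2(\RP^2;\Z)=\Z_2$. The trivial one is excluded, because $\pi_1(\RP^2\times\Sp^1)\ne\Z$. So $N_{014}$ is uniquely determined, and by Proposition~\ref{Thm:tools}(a) at most one manifold $M$ arises in this case. That manifold is $\RP^4$, which satisfies the hypotheses with $p=8$ and does not belong to the first case.
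\qed

\section{Genus two diagrams and their application to trisections}\label{sec:trisections}

The case $\chi=4$ depends on a fact about curves on a surface.

\begin{definition}
Let a genus two handlebody be presented as two 3-balls glued along three disjoint discs. The boundary curves of these discs form a {\em pants system}. They cut the boundary surface into two pairs of pants, each bounded by all three curves.
\end{definition}

Let $\Sp^3=V\cup_\Sigma W$ be a genus two Heegaard splitting. Let $\alpha=\alpha_1\cup\alpha_2\cup\alpha_3$ and $\beta=\beta_1\cup\beta_2\cup\beta_3$ be transverse pants systems of $V$ and $W$, each oriented as the boundary of one of its pairs of pants. Call the points of $\alpha\cap\beta$ {\it crossings}, and let the {\it length} $\ell$ of one of the six curves be the number of crossings on it. Let $m_{ij}$ be the number of points of $\alpha_i\cap\beta_j$, and $a_{ij}\equiv m_{ij} \pmod 2$ their algebraic number.

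Each curve passes alternately through the two pairs of pants of the other system, so the signs of the crossings alternate along it. Hence lengths are even, $|a_{ij}|\le\ell(\alpha_i)/2$, and every row and column of the matrix $A=(a_{ij})$ has sum zero. Every $2\times2$ submatrix of $A$ presents $H_1(\Sp^3)=0$, so
\begin{equation}\label{eq:minors}
\text{every $2\times2$ minor of $A$ equals $\pm1$.}
\end{equation}
Modulo $2$, the rows are therefore distinct and non-zero, with sum zero. They must be $(0,1,1)$, $(1,0,1)$, $(1,1,0)$ in some order, so
\begin{equation}\label{eq:parity}
\text{every row and every column of $A$ has exactly one even entry.}
\end{equation}

\begin{proposition}\label{Thm:pants}
If there are at most $18$ crossings, then $\alpha$ can be isotoped in $\Sigma$ so that one of the six curves has length $2$.
\end{proposition}

\dimo
Isotope $\alpha$ so as to minimize the number of crossings. No length is zero, by (\ref{eq:parity}). Suppose for a contradiction that all six lengths are at least $4$.

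The crossings cut $\alpha$ into arcs. Call such an arc a {\it return} if both its ends lie on the same $\beta_j$, and define the returns of $\beta$ likewise.\footnote{Returns are akin to the {\it waves} of Heegaard theory (\cite{HOT}), but no theorem on waves is needed here.} By minimality, no return cuts a disc off the pair of pants containing it.

\smallskip
{\it Step 1. If $\alpha$ has a return, say on $\beta_3$, then $\beta_1,\beta_2,\beta_3$ have lengths $4,4,10$. Moreover, $\alpha$ has exactly two returns, both on $\beta_3$, and each of its other arcs has exactly one end on $\beta_3$.}

The return separates $\beta_1$ from $\beta_2$ in its pair of pants $P$. So every arc in $P$ starting on $\beta_1$ or $\beta_2$ ends on $\beta_3$. If $P$ contains $r\ge1$ returns, then $\ell(\beta_3)=\ell(\beta_1)+\ell(\beta_2)+2r$. The bound $18$ forces the lengths $4,4,10$ and $r=1$. Since $10>4+4$, the other pair of pants also contains a return on $\beta_3$, and the same argument applies to it.

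\smallskip
{\it Step 2. Both $\alpha$ and $\beta$ have returns.}

By symmetry, suppose that $\alpha$ has none. Consecutive crossings on $\alpha_i$ then lie on different curves of $\beta$, so $m_{ij}\le\ell(\alpha_i)/2$. If equality holds, the crossings of $\alpha_i$ with $\beta_j$ have one sign and all its other crossings have the opposite sign. Using (\ref{eq:parity}), we get the following possibilities for curves of length $4$ or $6$, up to the order of the entries:
$$\begin{array}{|c|c|c|}
\hline
\ell(\alpha_i) & (m_{i1},m_{i2},m_{i3}) & (a_{i1},a_{i2},a_{i3})\\ \hline\hline
4 & (2,1,1) & \pm(2,-1,-1)\\ \hline
6 & (2,3,1) & \pm(2,-3,1)\\ \hline
\end{array}$$
The only other candidate, $(0,3,3)$, gives a row of $A$ divisible by $3$, against (\ref{eq:minors}).

Number the $\alpha_i$ by increasing length, and the $\beta_j$ so that the even entries of $A$ lie on the diagonal. As $4+8+8>18$, the table applies to $\alpha_1$ and $\alpha_2$. The upper left minor is then $\pm(4-xy)$ with $x,y\in\{-1,-3,1\}$, and (\ref{eq:minors}) forces $\{x,y\}=\{-1,-3\}$. So $\alpha_1$ and $\alpha_2$ have lengths $4$ and $6$, and their rows are $\pm(2,-1,-1)$ and $\pm(-3,2,1)$. The third row is therefore $\pm(5,-3,-2)$ or $\pm(1,-1,0)$. Since $\ell(\alpha_3)\le8$, it is the latter, and $a_{33}=0$.

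Because $\ell(\alpha_2)=6$, Step 1 with the two systems exchanged shows that $\beta$ has no returns either. So the table also applies to columns, and $a_{33}=0$ implies $\ell(\beta_3)\ge8$. But $m_{13}=m_{23}=1$, whence $m_{33}\ge6>\ell(\alpha_3)/2$, a contradiction.

\smallskip
{\it Step 3. Conclusion.}

By Steps 1 and 2, we may renumber both systems so that their lengths are $4,4,10$, in this order. If $\alpha_i$ contains $r_i$ returns, counting the ends of its arcs on $\beta_3$ gives $2m_{i3}=\ell(\alpha_i)+r_i$. Thus each $r_i$ is even, and the two returns of $\alpha$ lie on the same curve. Along each of the other two curves the crossings are alternately on and off $\beta_3$, so $|a_{i3}|=\ell(\alpha_i)/2$ for these two.

If they are $\alpha_1$ and $\alpha_2$, the third column of $A$ has two even entries, against (\ref{eq:parity}). Otherwise this column has entries $\pm5$ and $\pm2$. Its remaining entry then has absolute value at least $3$, which is impossible in the row of a curve of length $4$.
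\qed

\begin{proposition}\label{Thm:chi4}
If $\chi=4$ and $p\le9$, then $M$ is PL-homeomorphic to $\Sp^2\times\Sp^2$, $\CP\#\CP$ or $\CP\#(-\CP)$.
\end{proposition}

\dimo
Here $T=p-7\le2$, so Remark~\ref{rem:relabel} applies with $m=0$. In particular, $M$ is simply-connected. The partition $01|23|4$ gives a genus two splitting of $\partial B_4$ into
$$V=B_4\cap N_{23}=B_{24}\cup B_{34}\qquad\text{and}\qquad W=B_4\cap N_{01}=B_{04}\cup B_{14}.$$
Each $B_{i4}$ is a single 3-ball, since $t_{i4}=0$. Hence $B_{234}$ and $B_{014}$ consist of three discs each, and $\alpha=\partial B_{234}$ and $\beta=\partial B_{014}$ are pants systems of $V$ and $W$. They meet transversely in $B_{01234}$, the set of the $2p\le18$ barycentres of the 4-simplices.

Exchanging the labels $0,1$ with $2,3$ preserves the normalization of Remark~\ref{rem:relabel} and exchanges the two systems. By Proposition~\ref{Thm:pants} we may thus assume that $\ell(\alpha_1)=2$, after an isotopy of $\alpha$ with $\beta$ kept fixed. By (\ref{eq:parity}), we may number the $\beta_j$ so that $\alpha_1$ meets each of $\beta_1,\beta_2$ once and misses $\beta_3$. Then $a_{23}=\pm1$, by (\ref{eq:minors}).

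Now consider a different partition, $04|23|1$. The three pieces $N_{04}$, $N_{23}$, $B_1$ are 4-balls. By Proposition~\ref{Thm:counts}, $B_1\cap N_{04}$ and $B_1\cap N_{23}$ are genus two handlebodies bounded by the triple intersection. This surface also bounds $Y=N_{04}\cap N_{23}$, which is the rest of $\partial N_{04}$. By Proposition~\ref{Thm:tools}(d), it suffices to prove that $Y$ is a handlebody.

We have $Y=V_0\cup V$, where $V_0=B_0\cap N_{23}$ is a handlebody by Proposition~\ref{Thm:counts}. The intersection $P=V_0\cap V=B_{04}\cap N_{23}$ is one of the two pairs of pants bounded by $\beta$. Let $D\subset V$ be a disc bounded by $\alpha_1$. Then $V$ is the union of a thin neighbourhood $D\times[0,1]$ and a solid torus $U$ with meridian $\alpha_2$. We attach these two parts to $V_0$ in turn.
\begin{itemize}
\item The ball $D\times[0,1]$ meets $V_0$ in a disc, namely a band in $P$ around the single arc $\alpha_1\cap P$. Attaching it does not change the PL type.
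\item That arc joins $\beta_1$ to $\beta_2$, so the rest of $P$ is an annulus $R$ with core parallel to $\beta_3$. The solid torus $U$ is attached along $R\cup(D\times\{0,1\})$. Each of the two discs meets $R$ in one boundary arc, so this union is an annulus with the same core. The core is a longitude of $U$, because $a_{23}=\pm1$. Thus $U$ is a product of this annulus with an interval, and attaching it does not change the PL type either.
\end{itemize}
Hence $Y\cong V_0$, as required.
\qed

\section{Classification results up to gem-complexity nine}\label{sec:results}

We can now state the classification with no assumption on handles.

\begin{proposition}\label{Thm:final}
Let $M$ be a closed connected PL 4-manifold.
\begin{itemize}
\item[(a)] $k(M)\le8$ if and only if $M$ is one of the manifolds of Proposition~\ref{Thm:values}, with $h\le2$ in the first row.
\item[(b)] If $k(M)=9$, then $M$ is simply-connected and $\beta_2(M)\le3$.
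\end{itemize}
\end{proposition}

\dimo
Choose $K$ with $p=k(M)+1$. If $p\le9$, then $\chi\le4$ by (\ref{eq:p}). Propositions~\ref{Thm:average}, \ref{Thm:chi1} and \ref{Thm:chi4} cover all these values of $\chi$, and show that $M$ appears in Proposition~\ref{Thm:values}. The values of $k$ listed there give (a).

Let $p=10$. If $\chi\le1$, Propositions~\ref{Thm:average}(a) and \ref{Thm:chi1} show that $M$ appears in Proposition~\ref{Thm:values}, where the value $k=9$ does not occur. So $\chi\ge2$ and $T=15-3\chi\le9$. One of the ten $t_{ab}$ must vanish, and $M$ is simply-connected by Proposition~\ref{Thm:counts}. Finally, $T\ge0$ gives $\beta_2(M)=\chi-2\le3$.
\qed

Theorem~\ref{Thm:1} follows. The handle-free manifolds in (a) are those with finite fundamental group, which are the six listed in the theorem. All the manifolds in (a) carry their standard PL structures, so none is exotic; and no two are TOP-homeomorphic, as they differ in fundamental group, orientability, Euler characteristic or intersection form. The last assertion of the theorem is (b).

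\begin{remark}
{\rm The other theorem announced in \cite{CC} gives the TOP classification of simply-connected PL 4-manifolds with $k\le65$ or regular genus at most $43$. It is a direct consequence of a bound on $\beta_2$ and of the theorems of Freedman, Donaldson and Furuta, and does not depend on the catalogues. These remain necessary for finer questions outside Theorem~\ref{Thm:1}, such as the number of minimal crystallizations of $\Sp^2\times\Sp^2$.}
\end{remark}

\end{document}
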